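\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[linesnumbered,boxed,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hot}{\mathrm{Hot}}
\newcommand{\Cold}{\mathrm{Cold}}
\newcommand{\din}{\mathrm{in}}
\newcommand{\dout}{\mathrm{out}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\pad}{pad}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\net}{net}
\DeclareMathOperator{\dist}{dist}

\title{Edge-disjoint paths in weak expanders:\\ fast online routing with removals}
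\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dragani\'c and Nenadov showed that in a regular graph whose small sets expand almost perfectly, one can serve an endless stream of requests to create and remove edge-disjoint paths, spending $O(m^3)$ time on each. We remove the need for strong expansion and reduce the running time. Let $G$ be any graph or Eulerian digraph with $n$ vertices, $m$ edges, conductance at least $\phi$ and minimum degree at least $64/\phi$. Our deterministic algorithms support $\Omega(\phi^2m/\log n)$ simultaneous paths of length $O(\log n/\phi)$, let each vertex $v$ be an endpoint of $\lceil\phi d(v)/64\rceil$ of them, and never alter an established path. A request takes
\begin{enumerate}
\item $m^{1+o(1)}/\phi$ time in the worst case, or
\item $O(n^\delta/\phi^4)$ amortised time if $G$ is undirected, for any fixed $\delta>0$.
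\end{enumerate}
For every constant $\phi>0$, the number and the length of the paths are of optimal order.
\end{abstract}

\section{Introduction}

In the edge-disjoint paths problem we are given $r$ pairs of vertices in a graph $G$, and we have to join each pair by a path so that no edge is used twice. The problem is intractable in general. In an \emph{expander}, however, one expects every reasonable list of pairs to be routable, even when the pairs arrive and depart over time. This paper asks how much expansion is needed for that, and how quickly each path can be found.

\paragraph{Routing in weak expanders.} Suppose that $G$ has $n$ vertices, $m$ edges and conductance $\phi$ (Definition~\ref{def:expander}). There are two evident obstructions. The first is distance: there are graphs of constant conductance in which most distances are $\Omega(\log n)$, so we cannot ask for more than $O(m/\log n)$ paths. The second is a sparse cut: a set $S$ with only $\phi\sum_{v\in S}d(v)$ outgoing edges cannot send out more paths than that. In general, therefore, a vertex $v$ should be an endpoint of $O(\phi d(v))$ paths, and degrees of order $1/\phi$ are needed to allow even one path per vertex. We show that for constant $\phi$ nothing else stands in the way, up to constant factors.

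\paragraph{Previous results.} The study of the problem in expanders began with Peleg and Upfal~\cite{PU}. After a sequence of improvements starting with Broder, Frieze and Upfal~\cite{BFU}, the optimal order of $r$ was reached by Frieze~\cite{Fr}, and for digraphs by Bohman and Frieze~\cite{BF}. Alon and Capalbo~\cite{AC} gave an algorithm which is deterministic and online. The work closest to ours is that of Dragani\'c and Nenadov~\cite{DN}, whose algorithm also allows paths to be removed. It supports $\Theta(m/\log n)$ paths of length $O(\log n)$ and takes $O(m^3)$ time per request; improving this time was left open. These optimal results concern regular graphs with strong expansion. In~\cite{DN}, for example, a small set $S$ in a $d$-regular graph may span at most $d|S|/1000$ edges, so its conductance is at least $0.998$.

General conductance was treated by Buci\'c, He, Huang and Saranurak~\cite{BHHS} in the offline setting. If each vertex lies in at most $\kappa$ pairs and the minimum degree is at least $\kappa(35\log n/\phi)^3$, they find paths of length $O(\log n/\phi)$ in deterministic time $mn^{1+o(1)}\min\{\kappa,1/\phi\}$. They reach time $m^{1+o(1)}$ with minimum degree $\kappa n^{o(1)}/\phi^3$ and length $n^{o(1)}/\phi$. Fast dynamic algorithms are known when disjointness is relaxed. Haeupler and Paramonov~\cite{HP} route in polylogarithmic amortised time, even under edge deletions, using randomness, rerouting and polylogarithmic congestion. Bauwens and Zimand~\cite{BZ} obtain fast online matching with removals in lossless expanders, with logarithmic load.

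\paragraph{Our contribution.} We strengthen the main theorem of~\cite{DN} in two directions. First, we replace regularity and strong expansion by the assumption that the minimum degree is at least $64/\phi$, where $\phi$ may tend to zero with $n$. Second, for constant $\phi$ we lower the time per request from $O(m^3)$ to $m^{1+o(1)}$, and in undirected graphs to $O(n^\delta)$ amortised.

We keep one principle from~\cite{DN}, which builds on Aggarwal et al.~\cite{Ag} and Feldman, Friedman and Pippenger~\cite{FFP}: edges are reserved in advance for vertices in danger of being cut off. For us the reservation is a flow from these vertices into an expanding core. The new point is that this flow may use the full capacity of an edge outside the core, but only half of it inside. The used half certifies that the core expands. The unused half provides a way out for vertices which later drop out of the core. We find those vertices by the push-relabel method~\cite{GT} with bounded labels and level cuts, as in the work of Henzinger, Rao and Wang~\cite{HRW} and the expander pruning of Saranurak and Wang~\cite{SW}. Two algorithms are used as black boxes (Theorems~\ref{thm:mcf} and~\ref{thm:hls}).

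The rest of this section states the results. Section~\ref{sec:oracle} constructs the data structure which maintains the flow, and Section~\ref{sec:paths} extracts paths from it.

\subsection{Online routing in weak expanders}

Graphs and digraphs are simple, except that a digraph may contain two opposite edges. A digraph is \emph{Eulerian} if in-degree equals out-degree at every vertex. Degrees and cuts in a digraph refer to the underlying undirected multigraph. We write $d(v)$ for the degree of $v$, $\vol(S)=\sum_{v\in S}d(v)$, and $\partial(S)$ for the number of edges with exactly one end in $S$.

\begin{defn}\label{def:expander}
Let $G$ have $m$ edges. A set $S\subseteq V(G)$ is \emph{small} if $\vol(S)\le m$. We call $G$ a \emph{$\phi$-expander} if $\partial(S)\ge\phi\vol(S)$ for every small $S$. The largest such $\phi$ is the \emph{conductance} of $G$.
\end{defn}

The \emph{$(\phi,r)$-Routing game} is the game of~\cite{DN}, with the condition on endpoints adapted to $\phi$. Router knows $G$ and $\phi$, and keeps a family $\mathcal P$ of edge-disjoint paths, empty at the start. Adversary issues requests of two kinds, one at a time.
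\begin{itemize}
\item \textsc{Find-Path}$(a,b)$ is allowed if $a\ne b$, $|\mathcal P|<r$, and each $v\in\{a,b\}$ is an endpoint of fewer than $\phi d(v)/64$ paths of $\mathcal P$. Router must add to $\mathcal P$ a path from $a$ to $b$, directed if $G$ is, which shares no edge with the other paths.
\item \textsc{Remove-Path}$(P)$ deletes $P$ from $\mathcal P$.
\end{itemize}
Router wins if she can go on answering forever.

\begin{thm}\label{thm:main}
There is an absolute constant $\varepsilon>0$ with the following property. Let $G$ be a graph or an Eulerian digraph with $n$ vertices and $m$ edges, which is a $\phi$-expander of minimum degree at least $64/\phi$. Then Router has a deterministic winning strategy in the $(\phi,r)$-Routing game for $r=\lfloor\varepsilon\phi^2m/\log n\rfloor$. All paths have length $O(\log n/\phi)$, and each request takes $m^{1+o(1)}+O(m\log n/\phi)$ time.
\end{thm}

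The $d$-regular graphs and digraphs in the main theorem of~\cite{DN} are $\frac13$-expanders with $d>200$, and the threshold for endpoints there is $d/200$. That theorem is thus contained in the case $\phi=1/3$ of Theorem~\ref{thm:main}. In undirected graphs Router can be much faster.

\begin{thm}\label{thm:fast}
For every $\delta\in(0,1]$ there is $\varepsilon=\varepsilon(\delta)>0$ with the following property. If $G$ is as in Theorem~\ref{thm:main} and undirected, then Router has a deterministic winning strategy in the $(\phi,r)$-Routing game for $r=\lfloor\varepsilon\phi^2m/\log n\rfloor$ in which all paths have length $O_\delta(\log n/\phi)$. The first $t\ge1$ requests, including all pre-processing, take time
\[
O_\delta\Big(\lceil t/r\rceil\cdot\big(mn^\delta+m\phi^{-2}\log^2n\big)\Big).
\]
\end{thm}

Applied with $\delta/2$, this gives amortised time $O_\delta(n^\delta/\phi^4)$ once $t\ge r$. We can also feed a given list of at most $\kappa n/2$ pairs to Router, which yields the following.

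\begin{cor}
For every $\delta\in(0,1]$ there is $C>0$ such that the following holds. Let $G$ be an undirected $\phi$-expander of minimum degree at least $C\kappa\log n/\phi^2$. Then any list of pairs containing each vertex at most $\kappa$ times can be joined by edge-disjoint paths of length $O_\delta(\log n/\phi)$, in deterministic time $O_\delta(mn^\delta+m\phi^{-2}\log^2n)$.
\end{cor}

For paths whose length is of this order, the corollary improves asymptotically on both the degree condition and the running time of~\cite{BHHS}. We do not know whether the factor $\phi^2$ in $r$ can be replaced by $\phi$, nor whether Theorem~\ref{thm:fast} extends to digraphs or to worst-case time.

\subsection{Notation}

From now on $G=(V,E)$ is as in Theorem~\ref{thm:main}. For a function $x$ on vertices we write $x(S)=\sum_{v\in S}x(v)$, and for a number $t$ we write $t^+=\max\{t,0\}$. Put
\[
h(v)=\phi d(v),\qquad k(v)=\lceil h(v)/64\rceil,\qquad \eta=\phi/128,
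\]
and let $L=O(\log n/\phi)$ be the least integer with $(1+\eta)^L\ge2m$. Small sets satisfy $\partial(S)\ge h(S)$, and the degree condition gives
\begin{equation}\label{eq:k}
1\le h(v)/64\le k(v)\le h(v)/32 .
\end{equation}
For $F\subseteq E$, the quantities $d_F(v)$ and $\partial_F(S)$ count only edges of $F$.

An \emph{arc} is an edge with one of its two directions, regardless of whether $G$ is directed. For a set of arcs $H$, we denote its out- and in-degrees by $\dout_H(v)$ and $\din_H(v)$. A \emph{flow} on $F\subseteq E$ assigns to each arc of $F$ a value in $\{-2,-1,0,1,2\}$, with opposite arcs receiving opposite values. Whenever we change the value of an arc, the opposite arc changes with it. We write $\dv_Ff(v)$ for the sum of $f$ over the arcs of $F$ leaving $v$, and omit $F$ if it is the whole domain of $f$. Thus $\dv_Ff(S)$ is the sum of $f$ over the arcs of $F$ leaving $S$.

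\section{Flow-Oracle: a data structure for reserving edges}\label{sec:oracle}

In this section the directions of the edges of $G$, if any, play no role. A flow value of $2$ should be thought of as one path. Hot vertices are those for which paths have been reserved, and $H$ is the set of arcs in use.

\begin{lem}\label{lem:oracle}
There is a deterministic data structure, \textsc{Flow-Oracle}$(G)$, which maintains a partition $V=\Hot\cup\Cold$, a partition of $E$ into \emph{core} edges $K$ and \emph{locked} edges $\Lambda$, a flow $f$ on $E$, a set of arcs $H$, and a counter $B$. Initially $\Hot$, $\Lambda$ and $H$ are empty, $f=0$ and $B=0$. Between requests the following hold.
\begin{enumerate}[(F1)]
\item\label{F1} Core edges have both ends in $\Cold$ and satisfy $|f|\le1$. Arcs of $H$ satisfy $f=2$.
\item\label{F2} $\dv f(v)\ge8k(v)$ for every $v\in\Hot$.
\item\label{F3} Every small $T\subseteq\Cold$ satisfies $\partial_K(T)\ge h(T)/4$ and
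\[
2\partial_K(T)+\dv_\Lambda f(T)\ge8k(T)+11|T|+h(T)/32 .
\]
\item\label{F4} At most $4B$ vertices are incident with a locked edge.
\end{enumerate}
It supports three requests.
\begin{itemize}
\item \textsc{Commit}$(g,Q)$. Here $Q$ is an arbitrarily oriented path sharing no edge with $H$, and $g$ is a flow on $\Lambda$ such that
\begin{enumerate}[(a)]
\item $g=2$ on $H$ and on the locked arcs of $Q$,
\item $\dv g(v)\ge8k(v)$ for all $v\in\Hot$, and
\item $|\dv g(v)-\dv_\Lambda f(v)|\le3$ for all $v\in V$.
\end{enumerate}
A vertex $v$ is \emph{touched} if it lies on $Q$ or $\dv g(v)\ne\dv_\Lambda f(v)$. The request adds $Q$ to $H$ and raises $B$ by $9$ for each touched vertex. Hot vertices stay hot, and the edges which were locked stay locked and now have $f=g$. The request is permitted only if it leaves $B\le\phi m/300$.
\item \textsc{Release}$(e)$ removes the arc $e$ from $H$ and changes nothing else.
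\item \textsc{Rebuild} keeps $H$, sets $B=3|H|$, and may change everything else.
\end{itemize}
\textsc{Release} takes $O(1)$ time and \textsc{Rebuild} takes $m^{1+o(1)}$ time. Call a period without \textsc{Rebuild} a \emph{phase}. All calls of \textsc{Commit} in a phase take $O(mL)$ time together, plus the time to read the values in which each $g$ differs from $f$.
\end{lem}

For \textsc{Rebuild} we need the following result of van den Brand et al.

\begin{thm}[\cite{MCF}]\label{thm:mcf}
An integral minimum-cost flow in a directed network with $m$ edges and polynomially bounded integral demands, capacities and costs can be computed deterministically in $m^{1+o(1)}$ time.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Each cold vertex stores an integer $\pad(v)$, initially $0$, which acts as a fictitious inflow. Define the \emph{load} of a cold vertex, the \emph{excess} of any vertex, and the \emph{waste} $W$ by
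\[
\load(v)=\pad(v)-\dv_\Lambda f(v),\qquad
\ex(v)=\begin{cases}\pad(v)-k(v)-\dv f(v)&v\in\Cold,\\ 8k(v)-\dv f(v)&v\in\Hot,\end{cases}
\]
\[
W=\pad(\Cold)+\sum_{v\in\Hot}\big(\dv f(v)-8k(v)\big)^+ .
\]
For cold $v$ we have
\begin{equation}\label{eq:ex}
\ex(v)=\load(v)-k(v)-\dv_Kf(v).
\end{equation}
So $\ex(v)\le0$ says that $v$ passes all but at most $k(v)$ of its load on through the core.

Each vertex also has a label $\lab(v)$. At the start of a phase it is $0$ for cold vertices and $L+1$ for hot ones. Let $c(u)=1$ for cold $u$ and $c(u)=2$ for hot $u$. \textsc{Commit} is given in Algorithm~\ref{alg:commit}, and \textsc{Rebuild} is described further below.

\begin{algorithm}[h]
Set $f:=g$ on $\Lambda$. Lock the core edges of $Q$, set $f:=2$ on $Q$, and add $Q$ to $H$\label{l:one}\;
Update $B$, and raise $\pad(v)$ by $9$ for every touched $v\in\Cold$\label{l:two}\;
$K_0:=K$\;
\While{some vertex $u$ has $\ex(u)>0$}{
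  \eIf{some arc $e=(u,v)$ of $K_0$ has $\lab(v)<\lab(u)$ and $f(e)<c(u)$}{
    \emph{Push:} raise $f(e)$ by $1$\;
  }{
    \emph{Relabel:} raise $\lab(u)$ by $1$\;
    \If{$\lab(u)=L$}{
      \emph{Prune:} let $S_i=\{v\in\Cold:\lab(v)\ge i\}$, and take the largest $j\in\{1,\dots,L\}$ such that at most $\eta\vol(S_j)$ core edges join label $j$ to label $j-1$\label{l:level}\;
      Set $f:=1$ on every core arc leaving $S_j$\label{l:force}\;
      Move $S_j$ to $\Hot$, give its vertices label $L+1$, and lock all edges meeting it\;
    }
  }
}
\caption{\textsc{Commit}$(g,Q)$}\label{alg:commit}
\end{algorithm}

\paragraph{Invariants.} We show that \ref{F1} and the following properties hold between requests.
\begin{enumerate}[(P1)]
\item\label{P1} $\pad(v)\ge0$ and $\load(v)\ge d_\Lambda(v)$ for every $v\in\Cold$.
\item\label{P2} $\Hot$ is small, and $W\le B+h(\Hot)/64$.
\item\label{P3} $\ex(v)\le0$ for every $v\in V$.
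\end{enumerate}
They hold initially and are not affected by \textsc{Release}. Note also that always $3|H|\le B\le\phi m/300$.

\begin{claim}\label{cl:size}
Properties \ref{F1}, \ref{P1} and \ref{P2} imply
\[
h(\Hot)\le d_\Lambda(\Cold)\le\load(\Cold)\le2B .
\]
Together with \ref{P3}, they imply \ref{F2}--\ref{F4}.
\end{claim}
\begin{proof}
The set $\Hot$ is small and all edges meeting it are locked. Hence $h(\Hot)\le\partial(\Hot)\le d_\Lambda(\Cold)\le\load(\Cold)$. Using $\dv_\Lambda f(V)=0$ and \eqref{eq:k}, we get
\[
\load(\Cold)=\pad(\Cold)+\dv f(\Hot)\le W+8k(\Hot)\le B+\tfrac12h(\Hot)\le B+\tfrac12\load(\Cold).
\]
This proves the first statement. It gives $|\Hot|+d_\Lambda(\Cold)\le4B$ and thus \ref{F4}, while \ref{F2} is part of \ref{P3}.

Let $T\subseteq\Cold$ be small. By \eqref{eq:ex}, \ref{P3} and $|f|\le1$ on $K$, we have $\load(T)\le k(T)+\partial_K(T)$. By \ref{P1},
\[
h(T)\le\partial(T)\le\partial_K(T)+d_\Lambda(T)\le2\partial_K(T)+k(T),
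\]
so $\partial_K(T)\ge(h(T)-k(T))/2\ge h(T)/4$. As $\dv_\Lambda f(T)\ge-\load(T)$, we also get
\[
2\partial_K(T)+\dv_\Lambda f(T)\ge\partial_K(T)-k(T)\ge\frac{h(T)-3k(T)}2\ge\frac{29}{64}h(T).
\]
By \eqref{eq:k} we have $8k(T)+11|T|\le\frac{27}{64}h(T)$, and \ref{F3} follows.
\end{proof}

\paragraph{Correctness of \textsc{Commit}.} Call a vertex \emph{active} if it is cold at the start of the current call. Any other vertex meets no edge of $K_0$ and has non-positive excess by (b), so the loop ignores it. We track two more properties, for every active $u$ with $\lab(u)\notin\{0,L+1\}$.
\begin{enumerate}[(C1)]
\item\label{C1} $\ex(u)\ge0$.
\item\label{C2} Every arc $e=(u,v)$ of $K_0$ with $\lab(v)\le\lab(u)-2$ has $f(e)\ge c(u)$.
\end{enumerate}

\begin{claim}\label{cl:loop}
The index $j$ in line~\ref{l:level} exists. Properties \ref{F1}, \ref{P1}, \ref{P2}, \ref{C1} and \ref{C2} hold when the loop starts, and after every push, relabel and prune.
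\end{claim}
\begin{proof}
\emph{Start of the loop.} Each vertex meets at most two edges of $Q$. So at a touched vertex, line~\ref{l:one} raises each of $\dv f(v)$ and $\dv_\Lambda f(v)+d_\Lambda(v)$ by at most $3+2\cdot3=9$. At other vertices it changes neither. After line~\ref{l:two}, therefore, \ref{P1} holds and no cold vertex has lost excess. The waste has grown by at most $9$ per touched vertex, which gives \ref{P2}, and \ref{F1} is clear. In the first call of a phase \ref{C1} and \ref{C2} are vacuous. Later they are inherited from the previous call, since the new $K_0$ is a subset of the old one and $f$ has not changed on it.

\emph{Push and relabel.} Hot vertices have larger labels than cold ones. A push from a cold vertex thus uses a core edge and keeps $|f|\le1$ on it. A push from a hot vertex can only increase loads. The pushing vertex retains non-negative excess and the receiving vertex gains excess, so \ref{C1} is kept and $W$ does not grow. A push lowers $f$ only on an arc going to a larger label, so \ref{C2} is kept. A relabel of $u$ happens only when $\ex(u)>0$ and all arcs of $K_0$ from $u$ to smaller labels have $f\ge c(u)$. Hence it also keeps \ref{C1} and \ref{C2}.

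\emph{Prune.} If there were no suitable $j$, then $\vol(S_{i-1})>(1+\eta)\vol(S_i)$ for $i=1,\dots,L$. This would give $\vol(S_0)>2m$, which is impossible. Let $S=S_j$. By \ref{C2}, all but at most $\eta\vol(S)$ of the core arcs leaving $S$ already have $f=1$. In particular $\dv_Kf(S)\ge-\eta\vol(S)$. Just before the prune, Claim~\ref{cl:size}, \ref{P1}, \ref{C1} and \eqref{eq:ex} give
\[
2B\ge\load(S)\ge k(S)+\dv_Kf(S)\ge2\eta\vol(S)-\eta\vol(S)=h(S)/128 .
\]
Thus $h(\Hot\cup S)\le258B\le\phi m$, and $\Hot$ remains small.

Before line~\ref{l:force}, each $v\in S$ has $\dv f(v)\le\pad(v)$ by \ref{C1}. That line raises the divergences in $S$ by at most $2\eta\vol(S)=h(S)/64$ in total. So the prune raises $W$ by at most $h(S)/64$, which proves \ref{P2}. At a vertex $v$ which stays cold, each newly locked edge adds $1$ to both $\load(v)$ and $d_\Lambda(v)$. Moreover, $\ex(v)$ does not decrease, and $f$ decreases only on arcs going into $S$. This proves \ref{P1}, \ref{C1} and \ref{C2}. Property \ref{F1} holds by construction.
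\end{proof}

The next claim is where the unused half of each core edge is needed.

\begin{claim}\label{cl:labels}
No label exceeds $2L$.
\end{claim}
\begin{proof}
Let $T$ be a small set of active vertices, and consider how line~\ref{l:one} changes $2\partial_K(T)+\dv_\Lambda f(T)$. Passing to $g$ lowers it by at most $3|T|$. Locking an arc of $Q$ with value $2$ lowers it by $4$ if the arc enters $T$, and leaves it unchanged otherwise. At most $2|T|$ arcs of $Q$ enter $T$. By \ref{F3}, throughout the loop we have
\begin{equation}\label{eq:slack}
2\partial_{K_0}(T)+\dv_{E\setminus K_0}f(T)\ge8k(T)+h(T)/32 .
\end{equation}

Suppose that an active vertex reaches label $2L+1$. For $L+1\le i\le2L+1$, let $T_i$ be the set of active vertices with label at least $i$. These sets lie in $\Hot$, so they are small. Fix $i\ge L+2$, and let $x$ be the number of edges of $K_0$ between $T_i$ and $T_{i-1}\setminus T_i$. By \ref{C2}, all other arcs of $K_0$ leaving $T_i$ have $f=2$. By \ref{C1} and \eqref{eq:slack},
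\[
8k(T_i)\ge\dv f(T_i)\ge8k(T_i)+h(T_i)/32-4x .
\]
Hence $x\ge\eta\vol(T_i)$ and $\vol(T_{i-1})\ge(1+\eta)\vol(T_i)$. It follows that $\vol(T_{L+1})\ge2m$, although $T_{L+1}$ is small.
\end{proof}

Every push lowers $\Phi=\sum_v\ex(v)^+\lab(v)$ by at least $1$. By Claim~\ref{cl:labels} there are finitely many relabels and prunes, so the loop terminates. When it does, \ref{P3} holds.

\paragraph{The request \textsc{Rebuild}.} Let $\low(v)=8k(v)$ for hot $v$, and $\low(v)=-\load(v)$ for cold $v$. For a flow $g$ on $\Lambda$, put $\sigma(v)=\dv g(v)-\low(v)$. Call $g$ \emph{feasible} if $g=2$ on $H$ and $\sigma(v)\ge0$ for all $v$. The restriction of $f$ to $\Lambda$ is feasible. We compute a feasible $g$ which minimises
\begin{equation}\label{eq:cost}
\#\{\text{edges of $\Lambda$ with }|g|=2\}+\sum_{v\in V}\big(\sigma(v)-3\,\dout_H(v)\big)^+ .
\end{equation}
Call $v$ a \emph{sink} if $\sigma(v)>3\,\dout_H(v)$. Call a locked arc $e$ \emph{open} if $g(e)\le0$ and its edge is not used by $H$. Let $Y$ be the set of vertices from which no sink can be reached along open arcs; in particular, $Y$ contains no sink. We update the state as follows.
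\begin{enumerate}
\item Set $f:=g$ on $\Lambda$, and move $\Hot\setminus Y$ to $\Cold$.
\item Move to $K$ every locked edge which has both ends outside $Y$ and is not used by $H$.
\item Set $\pad(v):=\min\{\sigma(v),3\,\dout_H(v)\}$ for all cold $v$, set $B:=3|H|$, and reset the labels.
\end{enumerate}

\begin{claim}\label{cl:rebuild}
After \textsc{Rebuild}, properties \ref{F1} and \ref{P1}--\ref{P3} hold.
\end{claim}
\begin{proof}
Let $u\notin Y$, and take a simple path of open arcs, possibly trivial, from $u$ to a sink $w$. Raising $g$ by $1$ along it creates no edge with $|g|=2$, and moves one unit of $\sigma$ from $w$ to $u$. If $\sigma(u)<3\,\dout_H(u)$, the result is a feasible flow with a smaller value of \eqref{eq:cost}. Now suppose that some arc $e=(u,v)\notin H$ has $g(e)=2$. The path uses neither $e$, which is not open, nor its opposite, which enters $u$. So we may raise $g$ along the path and also lower $g(e)$ to $1$. This moves one unit of $\sigma$ from $w$ to $v$. It decreases the first term of \eqref{eq:cost} and does not increase the second. By minimality, every $u\notin Y$ satisfies
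\begin{equation}\label{eq:opt}
\sigma(u)\ge3\,\dout_H(u),\qquad\text{and}\qquad g(e)\le1\ \text{ for each locked arc $e\notin H$ leaving $u$.}
\end{equation}
The second part gives \ref{F1}.

For \ref{P3}, hot vertices are covered by feasibility. A vertex which has just become cold has $\dv f(v)=8k(v)+\sigma(v)\ge\pad(v)$. A vertex which was already cold had $\dv_Kf(v)\ge-\low(v)-k(v)$ by \eqref{eq:ex}, and the flow on the old core is unchanged. So it now has $\dv f(v)\ge\sigma(v)-k(v)\ge\pad(v)-k(v)$.

For \ref{P1}, first consider a cold $v\in Y$. It was cold before, it has the same locked edges, and $\pad(v)=\sigma(v)$. Its load is $\sigma(v)-\dv g(v)=-\low(v)$, the same as before. Next consider $v\notin Y$. By \eqref{eq:opt}, its load is $3\,\dout_H(v)$ plus the sum of $g$ over the arcs entering $v$ which are still locked. An arc of $H$ entering $v$ contributes $2$, and an arc of $H$ leaving $v$ contributes $3-2=1$. Any other locked edge at $v$ has its other end in $Y$. Its arc towards $v$ cannot be open, so it contributes at least $1$. Thus $\load(v)\ge d_\Lambda(v)$.

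Finally, $\Hot$ has not grown and contains no sink. Each vertex therefore contributes at most $3\,\dout_H(v)$ to $W$. Hence $W\le3|H|=B$, which gives \ref{P2}.
\end{proof}

\paragraph{Complexity.} Minimising \eqref{eq:cost} is a minimum-cost flow problem. Replace each locked edge not used by $H$ with two unit-capacity links in each direction, of costs $0$ and $1$. Give each $v$ the supply $\low(v)-2(\dout_H(v)-\din_H(v))$. Add a source with supply $-\low(V)$, which delivers $\sigma(v)$ to $v$ through two links: one of cost $0$ and capacity $3\,\dout_H(v)$, and one of cost $1$ and capacity $-\low(V)$. All numbers are $O(m)$ by Claim~\ref{cl:size}, so Theorem~\ref{thm:mcf} applies. The rest of \textsc{Rebuild} takes $O(m)$ time.

Consider the calls of \textsc{Commit} in one phase. Since excesses are non-positive before each call, we always have $\ex(v)^+=O(d(v))$. Thus a relabel of $v$ raises $\Phi$ by $O(d(v))$, a prune of $S$ raises it by $O(L\vol(S))$, and lines~\ref{l:one} and~\ref{l:two} raise it by $O(L)$ per touched vertex. In a phase, each vertex is relabelled at most $2L$ times and pruned at most once, and there are at most $B\le m$ touches. So there are $O(mL)$ pushes.

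Suppose that an arc $(u,v)$ does not qualify for a push. Its value can decrease only when $v$ has, or is about to receive, a larger label than $u$. Hence it does not qualify until $\lab(u)$ changes, and one scan of the arcs at $u$ per label suffices. This takes $O(mL)$ time overall. Lastly, if the cold vertices are listed by label, a prune of $S$ takes $O(\vol(S))$ time by trying $j=L,L-1,\dots$ in turn.
\end{proof}

\section{Disjoint paths via Flow-Oracle}\label{sec:paths}

We first prove Theorem~\ref{thm:main}. We may assume that $r\ge1$. If $G$ is directed, let $D^+$ be the set of arcs which agree with the direction of their edge, and let $D^-$ be the set of opposite arcs. If $G$ is undirected, let both $D^+$ and $D^-$ be the set of all arcs.

\paragraph{Internal state.} Router runs one instance of \textsc{Flow-Oracle}$(G)$. Each path of $\mathcal P$, say from $a$ to $b$, has a \emph{meeting vertex} $z$, and we orient the path from both ends towards $z$. The part from $a$ to $z$ then lies in $D^+$, and the part from $b$ to $z$ lies in $D^-$. The set $H$ is the union of these oriented paths. By the rules of the game, $v$ is an endpoint of at most $k(v)$ paths. Hence
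\begin{equation}\label{eq:H}
\dout_{H\cap D}(v)-\din_{H\cap D}(v)\le k(v)\qquad\text{for all $v\in V$ and $D\in\{D^+,D^-\}$.}
\end{equation}

\paragraph{Rounding.} We use the standard rounding along trails. Any set of edges can be partitioned in linear time into directed trails so that each vertex is an end of at most one non-closed trail. We call this a \emph{trail system}. In a trail system, the out- and in-degree of each vertex differ by at most $1$.

Take a trail system of the locked edges on which $f$ is odd. Let $g$ be the flow on $\Lambda$ obtained from $f$ by adding $1$ along every trail. All values of $g$ are even. At a hot vertex, $\dv g(v)$ is even and at least $8k(v)-1$, so it is at least $8k(v)$.

If $G$ is directed we round once more: take a trail system of the locked edges with $g=0$, and set $g:=2$ along it. Now all values are $\pm2$. All degrees in $G$ are even, so at a hot vertex $\dv g(v)$ is divisible by $4$. It is at least $8k(v)-2$, and hence at least $8k(v)$.

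In both cases we call $g$ a \emph{rounding} of $f$. It equals $2$ on $H$ and satisfies conditions (b) and (c) of \textsc{Commit}. An arc is \emph{available} if it is a core arc, or a locked arc outside $H$ with $g=2$. Let $A$ be the set of available arcs. None of them shares an edge with $H$.

\paragraph{Algorithm.} For \textsc{Remove-Path}$(P)$, Router releases the arcs of $P$. For \textsc{Find-Path}$(a,b)$, she does the following.
\begin{enumerate}
\item Call \textsc{Rebuild}, and compute a rounding $g$ of $f$.
\item By Breadth-First Search, find a vertex $z$ minimising $\dist_{A\cap D^+}(a,z)+\dist_{A\cap D^-}(b,z)$. Let $Q$ be the union of two corresponding shortest paths.
\item Call \textsc{Commit}$(g,Q)$, and add the path from $a$ to $b$ underlying $Q$ to $\mathcal P$.
\end{enumerate}

\begin{claim}\label{cl:expand}
For every small $S$ and each $D\in\{D^+,D^-\}$, at least $k(S)$ arcs of $A\cap D$ leave $S$.
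\end{claim}
\begin{proof}
Extend $g$ to the core edges with values $\pm2$, so that every core arc leaving $S$ has value $2$. Let $T=S\cap\Cold$. By (b), (c) and \ref{F3},
\[
\dv g(S)\ge8k(S\cap\Hot)+\dv_\Lambda f(T)-3|T|+2\partial_K(T)\ge8k(S).
\]
For a set of arcs $F$, let $\net(F)$ be the number of its arcs leaving $S$ minus the number entering $S$. Let $R$ be the set of arcs with $g=2$, so that $\net(R)\ge4k(S)$. If $G$ is undirected then $R\cap D=R$. If $G$ is directed then $R$ contains one arc of every edge, and reversing $R\cap D^-$ gives $D^+\setminus R$. As $G$ is Eulerian,
\[
0=\net(D^+)=\net(R\cap D^+)-\net(R\cap D^-).
\]
In either case $\net(R\cap D)\ge2k(S)$. Since $H\subseteq R$, inequality \eqref{eq:H} gives $\net((R\setminus H)\cap D)\ge k(S)$. All arcs of $R\setminus H$ are available.
\end{proof}

By Claim~\ref{cl:expand}, the volume of a ball around $a$ in $A\cap D^+$ grows by a factor of at least $1+\phi/64$ per step, as long as the ball is small. The ball of radius $L$ thus has volume greater than $m$. The same holds for $b$ in $A\cap D^-$, so the two balls intersect. Hence $z$ exists and $Q$ has at most $\ell=2L$ edges. By the choice of $z$, the two shortest paths have no other common vertex, so $Q$ is an oriented path.

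It remains to check that \textsc{Commit} is permitted. After \textsc{Rebuild} we have $B\le3r\ell$. By \ref{F4}, at most $12r\ell+\ell+1\le14r\ell$ vertices are touched, so afterwards $B\le129r\ell$. This is at most $\phi m/300$ provided that
\begin{equation}\label{eq:budget}
r\ell\le\phi m/40000,
\end{equation}
which holds when $\varepsilon$ is small enough. The three steps take $m^{1+o(1)}+O(mL)$ time. This proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:fast}}

Now $G$ is undirected. We rebuild rarely, maintain the rounding between rebuilds, and replace Breadth-First Search with two dynamic structures. One leads from a hot vertex to a cold one. The other joins two cold vertices, and is due to Haeupler, Long and Saranurak.

\begin{thm}[{\cite[Theorem 1.1 and the remark after it]{HLS}}]\label{thm:hls}
For every fixed $\xi\in(0,1]$ there are a constant $\alpha$ and a deterministic data structure for an undirected $n$-vertex graph of initial size $m$ under edge insertions and deletions, with initialisation time $O(m^{1+\xi})$ and update time $O(n^\xi)$. Given two vertices in the same component, it returns a walk between them of length at most $\alpha$ times their distance. This takes $O(\log\log n)$ time plus time linear in the length of the walk.
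\end{thm}

Take $\xi=\delta/2$ and put $\ell=\lceil(2+2\alpha)L\rceil$. Choose $\varepsilon$ so that \eqref{eq:budget} holds for this $\ell$. Router calls \textsc{Rebuild} after every $r$ \textsc{Find-Path} requests, so a phase also contains at most $2r$ removals.

\paragraph{Internal state.} In addition to the oracle, Router keeps three structures, which she builds afresh in each phase.

\emph{The core.} She stores the graph $(V,K)$ using Theorem~\ref{thm:hls}. Within a phase $K$ only shrinks, so initialisation and updates cost $O_\delta(mn^\delta)$ per phase. By \ref{F3}, the ball of radius $L$ in $(V,K)$ around a cold vertex is not small. Hence any two cold vertices are at distance at most $2L$ in $(V,K)$.

\emph{The trails.} She keeps a trail system of the locked edges on which $f$ is odd, with each edge knowing its trail. This defines a rounding $g$. A newly locked odd edge is inserted as a trail of length one. While two non-closed trails share an end, they are concatenated, and the shorter one is renamed and, if necessary, reversed. Trails will only be deleted whole, when $f$ becomes even on them for the rest of the phase. Each time an edge is renamed, the length of its trail at least doubles. So in one phase the time spent, and the number of changes to $g$, are $O(m\log n)$.

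\emph{The heights.} Let $J$ be the set of available arcs with a hot tail. It undergoes $O(m\log n+r\ell)=O(m\log n)$ insertions and deletions per phase. By (b) and \eqref{eq:H},
\begin{equation}\label{eq:J}
\dout_J(u)-\din_J(u)\ge3k(u)\qquad\text{for every }u\in\Hot .
\end{equation}
Each vertex has an integer height $y(v)$, which is $0$ at the start of the phase and stays $0$ while $v$ is cold. For hot $u$ let
\[
\rho(u)=\sum_{(u,v)\in J}\big(y(u)-y(v)\big).
\]
The heights are \emph{stable} if $0<\rho(u)<2d(u)$ for all hot $u$. At the start of the phase, and after updating $J$ at the end of each request, Router repeats the following moves until the heights are stable. If $\rho(u)\le0$, she raises $y(u)$ by $1$. If $\rho(u)\ge2d(u)$, she lowers $y(u)$ by $1$. This is a two-sided form of chip-firing on a digraph~\cite{BL}. For each hot $u$ she also stores $\rho(u)$ and a list of the arcs of $J$ from $u$ to a lower vertex. A move at $u$ then takes $O(d(u))$ time.

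\begin{claim}\label{cl:heights}
If the heights are stable, then every hot $u$ has an arc of $J$ to a lower vertex, and $1\le y(u)\le L$. The moves in one phase take $O(m\phi^{-2}\log^2n)$ time.
\end{claim}
\begin{proof}
The arc exists because $\rho(u)>0$. Following such arcs must end at a cold vertex, so $y(u)\ge1$. Let $\theta=\phi/64$ and $w(v)=e^{\theta y(v)}$. Using $e^x\ge1+x$, $\theta\rho(u)\le2k(u)$ and \eqref{eq:J}, for hot $u$ we get
\[
\sum_{(u,v)\in J}w(v)\ge w(u)\big(\dout_J(u)-\theta\rho(u)\big)\ge w(u)\big(\din_J(u)+k(u)\big).
\]
Sum this over all hot $u$. Since $w=1$ on $\Cold$, the left-hand sides add up to at most $m+\sum_{v\in\Hot}\din_J(v)w(v)$. Thus $\sum_{u\in\Hot}k(u)w(u)\le m$, and $y(u)\le(\ln m)/\theta\le L$.

For the running time, consider $\Psi=\sum_{u\in\Hot}|\rho(u)-d(u)|$. Before a move at $u$ we have $|\rho(u)-d(u)|\ge d(u)\ge\dout_J(u)$. The move therefore lowers the term of $u$ by exactly $\dout_J(u)$, and raises the other terms by at most $\din_J(u)$ in total. By \eqref{eq:J}, $\Psi$ drops by at least $\theta d(u)$. In particular, the moves always come to an end.

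At the start of a phase $\Psi\le2m$. Changes to $\Hot$ and $J$ are made while all heights lie in $[0,L]$. A new hot vertex $u$ adds $d(u)$ to $\Psi$ before its arcs are inserted, and each insertion or deletion of an arc adds at most $L$. The total increase in a phase is $O(mL\log n)$, so the moves take $O(mL\log n/\theta)$ time.
\end{proof}

\paragraph{Algorithm.} For \textsc{Remove-Path}$(P)$, Router releases the arcs of $P$ and updates $J$ and the heights. For \textsc{Find-Path}$(a,b)$, she does the following.
\begin{enumerate}
\item From $a$, follow arcs of $J$ to lower vertices until a cold vertex $a'$ is reached. Call this path $Q_a$; it is trivial if $a$ is cold. Define $Q_b$ and $b'$ in the same way.
\item If $Q_a$ meets $Q_b$, let $z$ be the first vertex of $Q_a$ which lies on $Q_b$, and let $Q$ consist of the two initial segments ending at $z$. Otherwise, obtain a walk from $a'$ to $b'$ in $(V,K)$ from Theorem~\ref{thm:hls}, and shorten it to a simple path $Q'$ directed towards $z=b'$. Let $Q=Q_a\cup Q'\cup Q_b$.
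\item Select the trails which contain an edge of $Q$. Let $g'$ equal $g$ on these trails and $f$ on the rest of $\Lambda$. Delete the selected trails and call \textsc{Commit}$(g',Q)$.
\item Add the path underlying $Q$ to $\mathcal P$, and update the core, the trails and the heights.
\end{enumerate}

All vertices of $Q'$ are cold, whereas only the last vertices of $Q_a$ and $Q_b$ are. So in both cases $Q$ is a simple path of available arcs, oriented towards $z$. By Claim~\ref{cl:heights} it has at most $\ell$ edges, and it is found in $O_\delta(\ell)$ time.

We check that the call of \textsc{Commit} is valid. Condition (a) holds because $g'=g$ on $H$ and on the locked arcs of $Q$. Each vertex is an end of at most one non-closed trail, so $\dv g'(v)$ equals either $\dv_\Lambda f(v)$ or $\dv g(v)$. This gives (b) and (c). The selected trails may be long, but they change the divergence only at their ends. Hence at most $(\ell+1)+2\ell\le4\ell$ vertices are touched. Throughout the phase we therefore have $B\le3r\ell+36r\ell\le\phi m/300$, by \eqref{eq:budget}.

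Each edge lies on a selected trail at most once per phase, so writing down the changes for all the flows $g'$ takes $O(m)$ time. Adding the costs of the oracle, the three structures and the paths themselves, a phase takes
\[
m^{1+o(1)}+O_\delta\big(mL+mn^\delta+m\phi^{-2}\log^2n+r\ell\big)=O_\delta\big(mn^\delta+m\phi^{-2}\log^2n\big)
\]
time. The first $t$ requests involve $O(\lceil t/r\rceil)$ phases, which proves Theorem~\ref{thm:fast}.\qed

\end{document}
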